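\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{upperthm}{Theorem~\ref{upper}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Short proofs of vertex bounds for $\pi_1\cong\Z^n$]{Short proofs of vertex bounds for simplicial complexes\\ with free abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frick and Superdock proved that the least number of vertices in a simplicial complex with fundamental group $\Z^n$ lies between $\Omega(n^{3/4})$ and $O(n)$. We give short, elementary proofs of two stronger bounds: this number is at least $n^{4/5}$ and at most $n+O(\sqrt n)$. The upper bound comes from the symmetric square of a graph. The lower bound comes from a double count in a complex with no redundant triangles. We also give a short proof of their bound $\Omega(n^{3/2})$ on the number of generators in a 3-presentation of $\Z^n$.
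\end{abstract}

\maketitle

\section{Introduction}

It is usually hard to determine how many vertices are needed to triangulate a given space. For the $n$-torus, $2^{n+1}-1$ vertices suffice~\cite{KL}, and this was shown to be optimal for $n=3$ only recently~\cite{LLN}.

One can instead prescribe just the fundamental group. The least possible number of vertices is then called the Karoubi--Weibel complexity of the group~\cite{BM,GMMP}, and the least possible number of triangles is called its simplicial complexity~\cite{BBB}. For $\Z^n$, direct arguments place the vertex number between $\Omega(n^{2/3})$ and $n^2+n+1$; see~\cite{BM,FS}. The best bounds we know of, $\Omega(n^{3/4})$ and $O(n)$, form the main theorem of Frick and Superdock~\cite[Theorem~1.1]{FS}. We give a simpler proof of their theorem, in a stronger form:

\begin{theorem}\label{main}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item Some simplicial complex on $n+O(\sqrt n)$ vertices has fundamental group $\Z^n$.
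\item No simplicial complex on fewer than $n^{4/5}$ vertices has fundamental group $\Z^n$.
\end{enumerate}
\end{theorem}

The two parts are Theorems~\ref{upper} and~\ref{lower}. The complexes in~\cite{FS} have $4n-1$ or $4n+1$ vertices, for $n\notin\{3,4,5,6\}$, and the explicit form of (a) recovers these bounds as well:

\begin{upperthm}
For every $n\ge 1$, some simplicial complex with fundamental group $\Z^n$ has at most $\min\{4n-1,\ n+3\sqrt{2n}+4\}$ vertices.
\end{upperthm}

For the upper bound, Frick and Superdock glue $\binom n2$ tori and then merge vertices, following a pattern supplied by the existence theorem for Room squares~\cite{MW}. We write down a small complex directly. Its vertices are the unordered pairs of vertices of a graph with $n$ independent cycles, and such a graph needs only about $\sqrt{2n}$ vertices. The underlying fact, that passing to the symmetric square abelianizes the fundamental group, is classical~\cite{Smith}; see also~\cite{KS}. For the graph $K_4$, our choice of diagonals appears in Bagchi and Datta's $10$-vertex triangulation of $\mathbb{CP}^2$, the symmetric square of the $2$-sphere~\cite{BD}. We verify everything we need by hand.

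For the lower bound, Frick and Superdock pass to group presentations, modify these by a series of Tietze transformations, and apply a fractional Sylvester--Gallai theorem~\cite{DSW}. We observe instead that a triangle lying on an embedded $2$-sphere can be deleted without changing the fundamental group. S\'os, Erd\H{o}s and Brown~\cite{SEB} showed that a complex on $k$ vertices containing no double pyramid has $O(k^{5/2})$ triangles; we include the short double count that proves their bound. Since $\Z^n$ requires $\binom n2$ triangles, part (b) follows.

Frick and Superdock also show that a presentation of $\Z^n$ with all relations of the form $g^ah^bi^c$ has $\Omega(n^{3/2})$ generators. Our proof of Theorem~\ref{main} does not use this, but we reprove it by linear algebra in Theorem~\ref{generators}. They ask for an analogue of their main theorem for $(\Z/q)^n$, which Remark~\ref{torsion} gives for each fixed $q$. Their conjecture that $\Z^n$ requires $\Omega(n)$ vertices is not settled here.

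All simplicial complexes below are finite and connected; restricting to the component of the basepoint can only lower the number of vertices.

\section{Upper bound}

We first build a complex $Q_n$ out of squares and check that $\pi_1(Q_n)\cong\Z^n$. We then cut each square along a diagonal to obtain a simplicial complex with the same vertices.

\begin{definition}\label{squares}
For $n\ge1$, let $m$ be the least positive integer with $\binom m2\ge n$, and let $H$ be any simple graph on $\{1,\dots,m\}$ with exactly $n$ edges. Form a graph $G$ from $H$ by adding a vertex $0$ and the \emph{spokes} $\{0,1\},\dots,\{0,m\}$. The CW complex $Q_n$ has the following cells:
\begin{itemize}
\item A vertex $ab=ba$ for each unordered pair of vertices $a,b$ of $G$, where $a=b$ is allowed.
\item An edge $a\cdot f$, joining $ac$ to $ad$, for each vertex $a$ and each edge $f=\{c,d\}$ of $G$.
\item A square for each unordered pair of distinct edges $e=\{a,b\}$, $f=\{c,d\}$ of $G$, attached as shown.
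\end{itemize}
\begin{center}
\begin{tikzpicture}[scale=1.7]
\draw[fill=gray!12] (0,0) rectangle (1,1);
\foreach \x in {0,1} \foreach \y in {0,1} \fill (\x,\y) circle (0.025);
\node[below left] at (0,0) {$ac$};
\node[below right] at (1,0) {$bc$};
\node[above right] at (1,1) {$bd$};
\node[above left] at (0,1) {$ad$};
\node[below] at (0.5,0) {$c\cdot e$};
\node[right] at (1,0.5) {$b\cdot f$};
\node[above] at (0.5,1) {$d\cdot e$};
\node[left] at (0,0.5) {$a\cdot f$};
\end{tikzpicture}
\end{center}
\end{definition}

\begin{lemma}\label{group}
The fundamental group of $Q_n$ is $\Z^n$.
\end{lemma}

\begin{proof}
Direct the edge $a\cdot\{c,d\}$ from $ac$ to $ad$ when $c<d$. The edges $a\cdot\{0,b\}$ with $a\le b$ form a spanning tree: they join $00$ to each $0b$ with $b\ge1$, and $0a$ to $ab$ for $1\le a\le b$. So $\pi_1(Q_n)$ has a presentation whose generators are the edges, with the tree edges set to $1$, and with one relation
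\[
(c\cdot e)(b\cdot f)=(a\cdot f)(d\cdot e)
\]
for each pair of distinct edges $e=\{a<b\}$, $f=\{c<d\}$ of $G$. There are three kinds of pairs.
\begin{itemize}
\item If $e=\{0,b\}$ and $f=\{0,d\}$ with $b<d$, then three sides lie in the tree, and the relation is $d\cdot\{0,b\}=1$. Together with the tree, these relations say exactly that $v\cdot e=1$ for every vertex $v$ and every spoke $e$ of $G$.
\item If $e=\{0,b\}$ and $f$ is an edge of $H$, the relation now reads $b\cdot f=0\cdot f$. These relations leave a single generator $x_f$ for each edge $f$ of $H$.
\item If $e$ and $f$ are both edges of $H$, the relation now reads $x_ex_f=x_fx_e$.
\end{itemize}
As $H$ has $n$ edges, this is the standard presentation of $\Z^n$.
\end{proof}

\begin{lemma}\label{diagonals}
One can cut each square of $Q_n$ along a diagonal so that the result is a simplicial complex.
\end{lemma}

\begin{proof}
In the square of two adjacent edges $\{a,b\},\{a,d\}$, join $aa$ to $bd$. Four distinct vertices $p<q<r<s$ of $G$ carry at most three pairs of disjoint edges, and we cut the corresponding squares as follows:
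\[
\begin{array}{c|ccc}
\text{square} & \{p,q\},\{r,s\} & \{p,r\},\{q,s\} & \{p,s\},\{q,r\}\\ \hline
\text{diagonal} & pr\text{ to }qs & ps\text{ to }qr & pq\text{ to }rs
\end{array}
\]
Each edge of $Q_n$ has two distinct ends. Each square has four distinct corners, since $ac=bd$ or $bc=ad$ in Definition~\ref{squares} would force $e=f$. It remains to check that edges and triangles are determined by their vertex sets.

The ends $ac,ad$ of an original edge have $a$ as their only common entry, so they determine $a$ and $\{c,d\}$. The ends of a chosen diagonal have no common entry, and our rule gives different squares different pairs of ends. Hence no two edges have the same ends. Finally, each triangle has exactly one diagonal among its sides. This diagonal determines the square, and the third vertex determines the half.
\end{proof}

\begin{theorem}\label{upper}
For every $n\ge 1$, some simplicial complex with fundamental group $\Z^n$ has at most $\min\{4n-1,\ n+3\sqrt{2n}+4\}$ vertices.
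\end{theorem}

\begin{proof}
For $n=1,2$, take a $3$-cycle and the $7$-vertex torus. For $n\ge3$, take the complex given by Lemmas~\ref{group} and~\ref{diagonals}. By the minimality of $m$, its number of vertices is
\[
\binom{m+2}{2}=\binom{m-1}{2}+3m\le n-1+3m.
\]
Here $m\le n$, since $\binom n2\ge n$. Also $m<\sqrt{2n}+\frac32$, since $(m-\frac32)^2=2\binom{m-1}2+\frac14<2n$.
\end{proof}

\section{Lower bound}

We compare two estimates for the number of triangles. The first is standard, and also underlies the $\Omega(n^{2/3})$ bounds in~\cite{BM,FS}.

\begin{lemma}\label{many}
A simplicial complex with fundamental group $\Z^n$ has at least $\binom n2$ triangles.
\end{lemma}

\begin{proof}
Suppose there are $t$ triangles. Attach cells of dimension at least three to kill the higher homotopy groups. The result is a $K(\Z^n,1)$, so it is homotopy equivalent to the $n$-torus~\cite[Theorem~1B.8]{Hatcher}, and its second homology group has rank $\binom n2$. By cellular homology, this group is a subquotient of $\Z^t$.
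\end{proof}

The second estimate holds for every fundamental group. Its counting step is the double pyramid bound of~\cite{SEB}.

\begin{lemma}\label{few}
Every simplicial complex $X$ on $k$ vertices has a subcomplex $Y$ with $\pi_1(Y)\cong\pi_1(X)$ whose number $t$ of triangles satisfies $12t^2\le k^5$.
\end{lemma}

\begin{proof}
Start with the $2$-skeleton of $X$, and delete triangles one at a time, keeping all edges, as long as this can be done without changing the fundamental group. Call the result $Y$.

For distinct vertices $u,v$, let $L_{uv}$ be the graph formed by the pairs $\{x,y\}$ such that $\{u,x,y\}$ and $\{v,x,y\}$ are both triangles of $Y$. Suppose $L_{uv}$ contains a cycle. The cones over this cycle with apexes $u$ and $v$ form a $2$-sphere in $Y$. The boundary of any one triangle of this sphere also bounds the disk formed by the others, so that triangle could still be deleted, a contradiction. Hence $L_{uv}$ is a forest, and has fewer than $k$ edges.

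For each of the $\binom k2$ pairs $e$ of vertices, let $d_e\le k$ be the number of triangles of $Y$ containing $e$. Then $e$ is an edge of exactly $\binom{d_e}2$ of the $\binom k2$ graphs $L_{uv}$, so
\[
\sum_e d_e^2=2\sum_e\binom{d_e}{2}+\sum_e d_e\le 2k\binom k2+k\binom k2=3k\binom k2 .
\]
By the Cauchy--Schwarz inequality,
\[
(3t)^2=\Big(\sum_e d_e\Big)^2\le\binom k2\sum_e d_e^2\le 3k\binom k2^2\le\frac34k^5. \qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
If a simplicial complex on $k$ vertices has fundamental group $\Z^n$, then $k\ge n^{4/5}$.
\end{theorem}

\begin{proof}
For $n\ge3$, Lemmas~\ref{many} and~\ref{few} give $k^5\ge12\binom n2^2=3n^2(n-1)^2\ge n^4$. For $n=1,2$, the complex contains a cycle, so $k\ge3$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{torsion}
For $q\ge2$, the least number of vertices for the group $(\Z/q)^n$ lies between $n^{4/5}$ and $O(qn)$. Indeed, the K\"unneth formula gives $H_2((\Z/q)^n;\Z)\cong(\Z/q)^{\binom n2}$, which is a subquotient of $\Z^t$ only if $t\ge\binom n2$. So Lemma~\ref{many} and Theorem~\ref{lower} carry over.

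For the upper bound, start with the triangulated $Q_n$. For each edge $f=\{c,d\}$ of $H$, the generator $x_f$ is represented by the $3$-cycle $00,0c,0d$. Let $v_1,\dots,v_{3q}$ be the closed walk going $q$ times around it. Attach a disk along this walk, using new vertices $w_1,\dots,w_{3q},z$ and the triangles $\{v_j,v_{j+1},w_j\}$, $\{v_{j+1},w_j,w_{j+1}\}$, $\{w_j,w_{j+1},z\}$, with indices modulo $3q$. This imposes all relations $x_f^q=1$ at the cost of $(3q+1)n$ vertices.
\end{remark}

The rest of this section is independent of Theorem~\ref{main}. Following~\cite{FS}, a \emph{3-presentation} is a presentation $\langle S\mid R\rangle$ in which each relation has the form $g^ah^bi^c$, with $g,h,i\in S$ and $a,b,c\in\Z$. To bound $|S|$, we keep track only of the directions of the generators in $\Q^n$. Lines and planes below are linear subspaces of dimensions one and two.

\begin{definition}
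Let $P$ be a finite set of lines in a rational vector space $V$. A plane is \emph{special} for $P$ if it contains at least three members of $P$. We call $P$ \emph{rich} if the only alternating bilinear form on $V$ that restricts to zero on every special plane is the zero form.
\end{definition}

The next two lemmas use standard devices: the Heisenberg group of an alternating form, and projection from a member of a configuration.

\begin{lemma}\label{rich}
Let $\langle S\mid R\rangle$ be a 3-presentation with $S$ finite, and let $\phi\colon\langle S\mid R\rangle\to\Z^n$ be an isomorphism. Then the set $P$ of lines in $\Q^n$ spanned by the nonzero vectors $\phi(g)$, $g\in S$, is rich.
\end{lemma}

\begin{proof}
Let $\omega$ be an alternating form vanishing on all special planes. Make $\Q^n\times\Q$ a group by
\[
(x,s)(y,t)=(x+y,\ s+t+\omega(x,y)),
\]
and send each $g\in S$ to $(\phi(g),0)$. For a relation $g^ah^bi^c$, the vectors $x=a\phi(g)$, $y=b\phi(h)$, $z=c\phi(i)$ sum to zero, so the relation is sent to $(x,0)(y,0)(z,0)=(0,\omega(x,y))$. If $x,y$ are linearly dependent, then $\omega(x,y)=0$. Otherwise $x,y,z$ are pairwise independent and span a special plane, so again $\omega(x,y)=0$.

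We thus have a homomorphism defined on the abelian group $\langle S\mid R\rangle$, so the elements $(\phi(g),0)$ commute. This means $\omega(\phi(g),\phi(h))=\omega(\phi(h),\phi(g))$, and hence $\omega(\phi(g),\phi(h))=0$, for all $g,h\in S$. Since $\phi(S)$ spans $\Q^n$, we get $\omega=0$.
\end{proof}

\begin{lemma}\label{project}
If $P$ is a rich set of lines in a space $V$ of dimension $n\ge1$, then $|P|^2\ge3\binom{n+1}3$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. The alternating forms on $V$ make up a space of dimension $\binom n2$, and vanishing on a plane is one linear condition. So there are at least $\binom n2$ special planes, and some $p\in P$ lies in $d\ge3\binom n2/|P|$ of them.

Let $P'$ be the set of images in $V/p$ of the lines in $P\setminus\{p\}$. Each special plane through $p$ contains at least two other members of $P$, which have the same image, and different planes give different images. Hence $|P'|\le|P|-d$.

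Moreover, $P'$ is rich. Indeed, take an alternating form on $V/p$ that vanishes on the special planes for $P'$, and pull it back to $V$. The pullback vanishes on every plane containing $p$. It also vanishes on every other special plane for $P$, since such a plane maps isomorphically onto a special plane for $P'$. So the pullback is zero, and therefore so is the form. By induction,
\[
|P|^2\ge|P'|^2+|P|\,(|P|-|P'|)\ge3\binom n3+3\binom n2=3\binom{n+1}3. \qedhere
\]
\end{proof}

\begin{theorem}\label{generators}
Every 3-presentation of $\Z^n$ has at least $\sqrt{(n^3-n)/2}$ generators.
\end{theorem}

\begin{proof}
We may assume that the generating set $S$ is finite. Lemma~\ref{rich} gives a rich set of at most $|S|$ lines in $\Q^n$, so Lemma~\ref{project} gives $|S|^2\ge3\binom{n+1}3=(n^3-n)/2$.
\end{proof}

\end{document}
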